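# How far coupling can regularize waves in laminar stochastic neural fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how interlaminar coupling of any fixed strength shapes the noise-driven wandering of waves in neural fields with $N$ layers and a Heaviside firing rate. For excitatory networks on the line, with spatially stationary additive noise of intensity $\varepsilon$, we prove that the position of a locked front is asymptotically Gaussian with variance $\varepsilon Dt$. This holds for all times $1\ll t\le e^{\gamma/\varepsilon}$, and $D$ is explicit. For exponential kernels and independent noise, the values of $D$ over all networks with a given speed fill exactly $[D_1/N,\infty)$, where $D_1$ is the single-layer value at that speed. We identify all minimizers. Two conclusions of the weak-coupling theory are not general: strong coupling can increase the variance, and coupling can cancel fully shared noise at leading order. On a ring, synchronous pulses are stable at every coupling strength, and their diffusion coefficient decreases to zero as the coupling grows.

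## I. Introduction

Cortex is organized into layers and areas joined by topographic projections [1], and it supports traveling waves of activity [2]. If the position of a wave carries information, that information degrades as fluctuations displace the wave. In neural field models the displacement is diffusive [3], so it is natural to ask which architectures make it small.

Kilpatrick showed that coupling helps, first for bumps [4] and then for traveling waves [5]. The latter work treats two layers, with coupling and noise amplitude both of order $\sqrt\varepsilon$. A formal expansion gives an Ornstein–Uhlenbeck process for the wave positions. It predicts that symmetric coupling halves the diffusion coefficient for independent noise and leaves it unchanged for shared noise. Bressloff and Kilpatrick [6] allowed finite offsets between the fronts, still at weak coupling. Poll and Kilpatrick [7] gave a formal theory for bumps with arbitrary coupling. In linear networks, collective fluctuations are known to be governed by a left null vector of the graph Laplacian [8].

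Rigorous descriptions of stochastic fronts exist for smooth firing rates and square-integrable noise [9–11], including persistence for exponentially long times [12]. On periodic domains, the mean drift of the phase has been identified over such times [13]. For finite-dimensional limit cycles, Brownian phase diffusion is known on times of order $1/\varepsilon$ [14]. To our knowledge, none of this work establishes the variance over exponentially long times. Nor does it cover the fronts for which the formulas of [3,5,6] are computed, where the firing rate is discontinuous and the noise does not decay in space.

We prove the variance law in that setting, for any number of layers and without assuming weak coupling. Section II introduces the model. Section III proves the law for fronts (Theorem 1) and finds the exact range of the diffusion coefficient (Theorem 2). The key step is that the law of the displacement is almost additive in time, which carries a short-time estimate to exponentially long times. Section IV applies the same idea to pulses (Theorem 3).

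## II. Multilayer neural field model

For $j=1,\dots,N$ we consider
$$
du_j=\Big[-u_j+\sum_k w_{jk}*H(u_k-\theta)\Big]dt+\sqrt\varepsilon\,dW_j(x,t), \tag{1}
$$
where $\theta>0$ and $H(v)=\mathbf 1_{v>0}$. The noise is centered and Gaussian, with $\langle W_j(x,t)W_k(y,s)\rangle=C_{jk}(x-y)\min(t,s)$. On the line we assume:

* Each $w_{jk}$ is either identically zero or positive and Lipschitz, with $|w_{jk}|+|w_{jk}'|\le Ke^{-\beta|x|}$ for some $\beta>0$. The nonzero kernels form a strongly connected directed graph (for $N=1$, $w_{11}\ne0$).
* Each $C_{jk}$ has a Hölder continuous second derivative.

This includes the kernels and all three covariances used for fronts in [5]. Throughout, $K$ denotes constants that depend on the network, $\theta$ and $C_{jk}$, but not on $\varepsilon$ or time.

Let $\eta_j(x,t)=\int_0^te^{-(t-s)}dW_j(x,s)$ and $h=\sqrt\varepsilon\,\eta$. A solution is a measurable field satisfying
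$$
u_j(x,t)=e^{-t}u_j(x,0)+\sum_k\int_0^te^{-(t-s)}\big[w_{jk}*H(u_k(\cdot,s)-\theta)\big](x)\,ds+h_j(x,t). \tag{2}
$$
We do not assume uniqueness. Iterating (2) from $e^{-t}u(\cdot,0)+h$ gives an increasing sequence whose limit is the *minimal solution*. It is adapted and commutes with translations.

Write $\|v\|_I=\max_j\sup_I(|v_j|+|v_j'|)$. The fields $\eta$ and $\partial_x\eta$ have bounded variance and uniformly Hölder mean-square increments. By Dudley's bound and the Borell–TIS inequality [15], they are continuous, and for unit intervals $I,J$,
$$
P\Big(\sup_{t\in J}\|\eta(\cdot,t)\|_I>y\Big)\le Ke^{-y^2/K}. \tag{3}
$$
For $C^1$ initial data, (2) then shows that $u$ and $\partial_xu$ are continuous.

We compare laws in the quadratic Wasserstein distance $d_W$, which is the $L^2$ distance between quantile functions. It bounds differences of means and of standard deviations, and centering both laws does not increase it. For centered laws, $d_W(\mu*\mu,\mu'*\mu')\le\sqrt2\,d_W(\mu,\mu')$, as one sees by adding two independent optimal couplings.

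## III. Multilayer excitatory network

### A. Locked front propagation

Let $G_{jk}(x)=\int_x^\infty w_{jk}$. If layer $k$ has always been active exactly on $x<ct+a_k$, then $u_j=U_j(x-ct)$, where
$$
U_j(\xi)=\sum_k\int_0^\infty e^{-s}G_{jk}(\xi-a_k+cs)\,ds. \tag{4}
$$
Since $U_j'<0$, this solves the noise-free equation precisely when
$$
U_j(a_j)=\theta,\qquad j=1,\dots,N. \tag{5}
$$
We call a solution $(c,a)$ of (5) with $c>0$ a *locked front*.

A locked front is unique up to translation. Given two with $c'\ge c$, choose $j$ maximizing $a_j'-a_j$. Since $G_{jk}$ decreases, (5) forces $c'=c$, and every layer projecting to $j$ must also be a maximizer. Strong connectivity then makes $a'-a$ constant.

For general networks we assume that a locked front exists. It does in the following two cases with exponential kernels $w_{jk}=\bar w_{jk}e^{-|x|}/2$. For these kernels, (5) reads $\theta=\sum_k\bar w_{jk}\,g(a_j-a_k)$, where
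$$
g(x)=\int_0^\infty e^{-s}\int_{x+cs}^\infty\tfrac12e^{-|y|}\,dy\,ds,\qquad g(x)=\frac{e^{-x}}{2(1+c)}\quad\text{for }x\ge0 .
$$

* If all row sums of $(\bar w_{jk})$ equal $\omega>2\theta$, then $a=0$ and $c=\omega/(2\theta)-1$.
* Take the model of [5], with $N=2$, $\bar w_{jj}=1$, $\theta<1/2$ and any $\bar w_{12},\bar w_{21}>0$. For each $c$, a unique offset $a$, continuous in $c$, solves $\bar w_{12}g(a)=\bar w_{21}g(-a)$. The quantity $g(0)+\bar w_{12}g(a)$ exceeds $\theta$ at $c_0=1/(2\theta)-1$ and tends to zero as $c\to\infty$. So it equals $\theta$ at some $c>c_0$.

For a locked front of a general network, define
$$
m_{jk}(s)=e^{-s}w_{jk}(a_j-a_k+cs),\qquad A_{jk}=\int_0^\infty m_{jk},\qquad B_j=\sum_k\int_0^\infty s\,m_{jk}(s)\,ds, \tag{6}
$$
and $A_j=\sum_kA_{jk}$. By Perron–Frobenius theory there is a vector $p>0$, unique up to scale, with $\sum_jp_jA_{jk}=p_kA_k$. Put
$$
b_j=\frac{p_j}{\sum_ip_iB_i}. \tag{7}
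$$
Differentiating (5) shows that $b_j$ is the rate at which $c$ falls when the threshold of layer $j$ alone is raised. The diffusion coefficient will be
$$
D=\frac12\sum_{j,k}b_jb_k\int_{-\infty}^\infty e^{-|r|}\,C_{jk}(a_j-a_k+cr)\,dr. \tag{8}
$$

### B. Noise-induced motion of locked fronts

Noise can ignite distant tissue, so the front must be located locally. Let $X_j(t)$ be the largest point of $[ct+a_j-1-t,\;ct+a_j+1+t]$ at which $u_j(\cdot,t)\ge\theta$, or the left endpoint if there is none. Set $\Delta_j(t)=X_j(t)-ct-a_j$, and $\Delta_j(t)=0$ for $t<0$.

The linearized motion will obey the renewal equation
$$
\sum_k\int_0^\infty m_{jk}(s)\,[\Delta_j(t)-\Delta_k(t-s)]\,ds=F_j(t). \tag{9}
$$
Let $Z$ be its solution for the Gaussian forcing $F_j=\zeta_j(t):=\eta_j(ct+a_j,t)$. Write
$$
T_*=e^{\gamma/\varepsilon},\qquad \ell(t)=\log\frac{2+t}{\varepsilon},\qquad R(t)=\sqrt{\varepsilon\,\ell(t)} .
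$$

**Theorem 1.** *There is $\gamma>0$ such that the following holds for all small $\varepsilon$, with a speed $c_\varepsilon$ satisfying $|c_\varepsilon-c|\le K\varepsilon^{3/4}|\log\varepsilon|$. Let $u$ be any solution with $u(\cdot,0)=U$.*

*(a) With probability at least $1-e^{-\gamma/\varepsilon}$, for all $t\le T_*$ and all $j$, $X_j(t)$ is the only threshold crossing of layer $j$ within distance $T_*$ of $ct+a_j$.*

*(b) For $1\le t\le T_*$,*
$$
d_W\!\left(\frac{X_j(t)-\langle X_j(t)\rangle}{\sqrt{\varepsilon t}},\ \mathcal N(0,D)\right)\le K\big(t^{-1/2}+\varepsilon^{1/8}|\log\varepsilon|\big), \tag{10}
$$
$$
|\langle X_j(t)\rangle-a_j-c_\varepsilon t|\le KR(t). \tag{11}
$$
*In particular, $\operatorname{Var}X_j(t)/(\varepsilon t)\to D$ whenever $\varepsilon\to0$ and $t\to\infty$ with $t\le T_*$.*

*(c) For $t\le T_*$,*
$$
\|\Delta_j(t)-\sqrt\varepsilon Z_j(t)\|_{L^2}\le K\varepsilon(1+t)^2\ell(t). \tag{12}
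$$

An exponential time limit is unavoidable. For spatially homogeneous noise, $h_j$ typically exceeds $\theta$ by time $e^{K/\varepsilon}$, and the whole layer is then active.

The proof uses four lemmas. The first is a standard type of resolvent estimate [16].

**Lemma 1.** *For continuous $F$, the solution of (9) is*
$$
\Delta_j(t)=\frac{F_j(t)}{A_j}+\sum_k\int_0^t[b_k+r_{jk}(t-s)]F_k(s)\,ds,
$$
*where $|r_{jk}(t)|\le Ke^{-\lambda t}$ for some $\lambda>0$. Consequently,*
$$
|\Delta_j(t)-\Delta_k(t-s)|\le K(1+s)\sup_{[0,t]}|F|\qquad\text{for all }s\ge0. \tag{13}
$$

*Proof.* Let $\mathcal A=\operatorname{diag}(A_j)$. The Laplace transform $\hat m(z)$ is analytic for $\operatorname{Re}z>-1$, and the resolvent kernel has transform $(\mathcal A-\hat m)^{-1}-\mathcal A^{-1}$.

For $\operatorname{Re}z\ge0$ and $z\ne0$, we have $|\hat m_{jk}(z)|<A_{jk}$ whenever $A_{jk}>0$. Hence $\mathcal A-\hat m(z)$ is invertible there. At $z=0$ its right and left kernels are spanned by $\mathbf 1$ and $p$, and $-p^T\hat m'(0)\mathbf 1=\sum_jp_jB_j>0$. So the inverse has a simple pole with residue $\mathbf 1b^T$. Since $\hat m\to0$ as $|\operatorname{Im}z|\to\infty$, uniformly in strips, there is no other pole in $\operatorname{Re}z\ge-\lambda$ for some $\lambda\in(0,1)$.

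Subtract $\mathcal A^{-1}\hat m\mathcal A^{-1}$, which is the transform of an $O(e^{-t})$ function. The remainder is $O(|\hat m|^2)$ at infinity, so it is integrable on vertical lines by Plancherel's theorem. Moving the inversion contour to $\operatorname{Re}z=-\lambda$ gives the formula. Thus every $\Delta_j(t)$ is within $K\sup|F|$ of $\int_0^tb\cdot F$, which gives (13). ∎

The next two lemmas are deterministic and use the interface description of Heaviside fields [17,18]. Call a solution of (2) with $C^1$ initial data *$(\delta,L,T)$-admissible* if $\delta\le\delta_0$, $L\ge\Lambda(T+|\log\delta|)$, and
$$
\|u(\cdot,0)-U\|_{[-L,L]}\le\delta,\qquad \sup_{t\le T}\|h(\cdot,t)\|_{[-L,L]}\le\delta .
$$
Here $\delta_0$ is a small constant and $\Lambda$ a large one. No bound is imposed outside $[-L,L]$.

**Lemma 2.** *There is $K_1\ge2$ such that, for an admissible solution and $t\le T$, the point $X_j(t)$ is continuous in $t$ and is the only threshold crossing of layer $j$ in $[-L/2,L/2]$. Moreover,*
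$$
\sum_k\int_0^\infty e^{-s}G_{jk}\big(X_j(t)-X_k(t-s)\big)ds+h_j(X_j(t),t)+\rho_j(t)=\theta, \tag{14}
$$
$$
|\Delta_j(t)-\Delta_k(t-s)|\le K_1\delta(1+s)\qquad(s\ge0), \tag{15}
$$
$$
\|u(\cdot,t)-U(\cdot-ct-\Delta_1(t))\|_{[-L/2,L/2]}\le K_1\delta. \tag{16}
$$
*Here $X_k(t)=ct+a_k$ for $t<0$. The error satisfies $|\rho_j(t)|\le2\delta e^{-t}$, and $|\rho_j|\le\delta^2$ if $u(\cdot,0)=U$. Finally, $\Delta$ solves (9) with $F_j=h_j(X_j(t),t)+\rho_j+O(\delta^2)$.*

*Proof.* Since $U_j'<0$, there is $\kappa\in(0,1)$ with the following property. If $\|v-U(\cdot-z)\|_I\le\kappa$ and the interval $I$ contains each $[z+a_j-1,z+a_j+1]$, then $v_j$ crosses $\theta$ exactly once in $I$. The crossing has negative slope and lies within distance 1 of $z+a_j$.

We work on the shrinking intervals $I(t)=[-L+Vt,L-Vt]$, with $V$ fixed below. Take $\Lambda$ so large that $I(t)\supset[-3L/4,3L/4]$ and $ct+|a_j|+2+t\le L/2$ for $t\le T$.

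Let $\tau\le T$ be the largest time such that, for each $t\le\tau$, some $z$ with $|z-ct|\le1+t$ satisfies $\|u(\cdot,t)-U(\cdot-z)\|_{I(t)}\le\kappa$. On $[0,\tau]$, let $X_j$ denote the unique crossing, which is continuous in time. For $x\in I(t)$, (2) and (4) give
$$
u_j(x,t)=\sum_k\int_0^\infty e^{-s}G_{jk}(x-X_k(t-s))\,ds+e^{-t}[u_j(x,0)-U_j(x)]+h_j(x,t)+o_j(x,t). \tag{17}
$$
The term $o_j$ collects the errors due to activity outside $I(s)$ at times $s\le t$. By the decay of the kernels,
$$
|o_j|+|\partial_xo_j|\le K\int_0^te^{-\beta(L-Vs-|x|)}ds\le\frac KVe^{-\beta(L-Vt-|x|)} .
$$
Fix $V$ with $K/V\le\kappa/4$. For $|x|\le L/2$ the bound is at most $e^{-\beta L/4}\le\delta^2e^{-T}$, provided $\Lambda\ge8/\beta$. Setting $x=X_j(t)$ in (17) gives (14) and the bounds on $\rho_j$.

Subtract (5) from (14) and use that $G_{jk}'=-w_{jk}$ is Lipschitz. This gives (9) with $F_j=h_j(X_j,t)+\rho_j+n_j$, where
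$$
|n_j(t)|\le K\sum_k\int_0^\infty e^{-s}|\Delta_j(t)-\Delta_k(t-s)|^2ds .
$$
By (13), the continuous function $f(t)=\sup_{[0,t]}|F|$ satisfies $f\le3\delta+Kf^2$. Also $f(0)\le K|\Delta(0)|\le K\delta$. For small $\delta_0$, continuity forces $f\le6\delta$ on $[0,\tau]$. This gives (15) and $n_j=O(\delta^2)$.

Now take $z=ct+\Delta_1(t)$. By (15), the first term in (17) is within $K\delta$ of $U_j(\cdot-z)$ in $C^1$, because $G_{jk}$ and $w_{jk}$ are Lipschitz. This proves (16). It also shows that
$$
\|u(\cdot,t)-U(\cdot-z)\|_{I(t)}\le K\delta+\kappa/4\le\kappa/2,\qquad |z-ct|\le K\delta(1+t)\le(1+t)/2 .
$$
Both inequalities defining $\tau$ are therefore strict, so $\tau=T$. Finally, $|\Delta_j(t)|\le K_1\delta(1+t)<1+t$, so the crossing agrees with the original definition of $X_j$. ∎

The next lemma says that a head start of order $\delta$ is never lost, even when the initial data are not ordered pointwise.

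**Lemma 3.** *There is $K_0$ with the following property. Let $u$ and $\tilde u$ be driven by the same field $h$, and let $d=K_0\delta$. If $u$ and the translate $\tilde u(\cdot+d,\cdot)$ are both $(\delta,L,T)$-admissible, then their crossings satisfy $\tilde X_j(t)>X_j(t)$ for all $t\le T$.*

*Proof.* We shrink $\delta_0$ so that $K_0\delta_0\le1$. Let $Y_j=\tilde X_j-X_j$, so that $Y_j=d$ at negative times. Subtract the two versions of (14) and use $|\partial_xh|\le\delta$:
$$
\sum_k\int_0^\infty\tilde m_{jk}(t,s)\,[Y_k(t-s)-Y_j(t)]\,ds\le\delta|Y_j(t)|+4\delta e^{-t}.
$$
Here $e^s\tilde m_{jk}\ge0$ is the average of $w_{jk}$ between the two arguments of $G_{jk}$. By (15), $|\tilde m_{jk}-m_{jk}|\le K\delta(1+s)e^{-s}$.

Let $\psi(t)=\frac d2e^{-t/2}$. If $K_0>4K_1$, then $Y_j(0)>\psi(0)$. Suppose that $t$ is the first time at which some $Y_j(t)=\psi(t)$. Then, for all $k$ and $s$,
$$
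Y_k(t-s)-Y_j(t)\ge\psi(t)\big[\min(e^{s/2},2)-1\big].
$$
For small $\delta_0$, the left side of the previous inequality is therefore at least $\alpha\psi(t)$, where
$$
\alpha=\tfrac12\min_j\sum_k\int_0^\infty m_{jk}(s)\big[\min(e^{s/2},2)-1\big]ds>0 .
$$
Hence $(\alpha-\delta)K_0\le8$. This is false if $\delta_0\le\alpha/2$ and $K_0>16/\alpha$. ∎

The last lemma converts a short-time estimate into a long-time one. It adapts the Wasserstein proof of the central limit theorem [19] and Hyers' argument for almost additive functions [20]. Put $T_0=\varepsilon^{-1/4}$.

**Lemma 4.** *Let $\mu_t$, $0\le t\le T_*$, be laws whose means $\nu(t)$ are bounded in $t$. Suppose that*
$$
d_W(\mu_{t+s},\mu_t*\mu_s)\le KR(t+s)\qquad(t+s\le T_*), \tag{18}
$$
$$
d_W\big(\mu_t,\mathcal N(0,\varepsilon Dt)\big)\le K\big[\sqrt\varepsilon+\varepsilon(1+t)^2|\log\varepsilon|\big]\qquad(t\le T_0). \tag{19}
$$
*Then, for $1\le t\le T_*$, the law $\mu_t$ obeys (10) after centering and scaling by $\sqrt{\varepsilon t}$. Also $|\nu(t)-vt|\le KR(t)$ for some $v$ with $|v|\le K\varepsilon^{3/4}|\log\varepsilon|$.*

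*Proof.* Let $e(t)$ be the distance from the centered $\mu_t$ to $\mathcal N(0,\varepsilon Dt)$. For $t\le T_0$, (10) follows from (19).

By (18), $e(2t)\le\sqrt2\,e(t)+KR(2t)$. For $t>T_0$, write $t=2^nt_0$ with $T_0/2<t_0\le T_0$. Since $R(2^it_0)\le\sqrt{1+i}\,R(t_0)$,
$$
\frac{e(t)}{\sqrt t}\le\frac{e(t_0)}{\sqrt{t_0}}+K\sum_{i\ge1}\frac{R(2^it_0)}{\sqrt{2^it_0}}\le K\sqrt\varepsilon\,\varepsilon^{1/8}|\log\varepsilon| .
$$

For the means, let $v=\nu(T_*)/T_*$ and $f(t)=\nu(t)-vt$. By (18), $|f(t+s)-f(t)-f(s)|\le KR(t+s)\le R_*$, where $R_*=KR(T_*)$.

For $t\le T_*/2$ this gives $|f(t)|\le\frac12(\sup|f|+R_*)$. For larger $t$ it gives $|f(t)|\le|f(T_*-t)|+R_*$, because $f(T_*)=0$. Hence $\sup|f|\le3R_*$. Choosing $n$ with $T_*/2<2^nt\le T_*$, we get
$$
|f(t)|\le K\sum_{i=1}^n2^{-i}R(2^it)+3\cdot2^{-n}R_*\le KR(t).
$$
The bound on $v$ follows by taking $t=T_0$ and using (19). ∎

*Proof of Theorem 1.* Part (a) follows from Lemma 2 with $\delta=\delta_0$, $T=T_*$ and $L=KT_*$. Indeed, by (3), admissibility fails with probability at most $KT_*^2e^{-\delta_0^2/(K\varepsilon)}$, which is below $e^{-\gamma/\varepsilon}$ for small $\gamma$.

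*Step 1: a good event.* For $T\le T_*$, set $\delta=MR(T)$ and $L=\Lambda'(T+|\log\varepsilon|)$, where $\Lambda'$ is a large constant. Let $E$ be the event that $\|h(\cdot,r)\|_{[-L,L]}\le\delta$ for all $r\le T$. This region is covered by $Ke^{2\ell(T)}$ unit squares. By (3), we can fix $M\ge1$ so that
$$
P(E^c)\le\big(\varepsilon/(2+T)\big)^4 .
$$
For small $\varepsilon$ we have $\delta^2\le2M^2\gamma$. We choose $\gamma$ so that $K_1\delta\le\delta_0$. On $E$, the solution is $(\delta,L,T)$-admissible.

*Step 2: short times.* Take $T=t$. On $E$, Lemma 2 gives $|\Delta_j|\le K\delta(1+t)$, and therefore $F_j=\sqrt\varepsilon\,\zeta_j+O(\delta^2(1+t))$ on $[0,t]$. Lemma 1 then gives
$$
|\Delta_j(t)-\sqrt\varepsilon Z_j(t)|\le K\delta^2(1+t)^2 .
$$
Both variables have $L^4$ norm $O(1+t)$, so $E^c$ contributes $O(\varepsilon)$ to the $L^2$ norm. This proves (c).

By Lemma 1, the centered Gaussian $Z_j(t)$ differs from $\int_0^tb\cdot\zeta$ by $O(1)$ in $L^2$. Moreover,
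$$
\langle\zeta_j(s)\zeta_k(s')\rangle=\tfrac12\big(e^{-|s-s'|}-e^{-s-s'}\big)\,C_{jk}\big(a_j-a_k+c(s-s')\big),
$$
so that integral has variance $Dt+O(1)$. Thus the law of $\Delta_j(t)$ satisfies (19).

*Step 3: almost additivity.* Let $\mu_t$ be the law of $\Delta_1(t)$ for the minimal solution. Take $T=t+s$, $z=ct+\Delta_1(t)$ and $d=K_0K_1\delta$.

Restarted at time $t$, the solution obeys (2) with the field $h(x,t+r)-e^{-r}h(x,t)$. This field depends only on the noise increments after $t$, and on $E$ its norm is at most $2\delta$. By (16), the restarted solution, translated by $z$, is $(K_1\delta,L/4,s)$-admissible on $E$.

Let $u^\pm$ be the minimal solutions started at time $t$ from $U(\cdot-z\mp d)$ and driven by this same field. After translation by $z\pm d$, they too are admissible on $E$. Let $\Delta^\pm$ be their first-layer displacements after time $s$, measured in their own frames.

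The noise is spatially stationary and has independent increments. So each $\Delta^\pm$ has law $\mu_s$ and is independent of the past up to time $t$. Consequently both variables $V^\pm=\Delta_1(t)+\Delta^\pm$ have law $\mu_t*\mu_s$. By Lemma 3,
$$
V^--d\le\Delta_1(T)\le V^++d\qquad\text{on }E .
$$

Changing $V^\pm$ on $E^c$ by at most $K(1+T)$ makes these inequalities hold everywhere. This moves their laws by at most $K\varepsilon^2$ in $d_W$. The quantile function of $\mu_T$ then lies between those of the two bounds, so
$$
d_W(\mu_T,\mu_t*\mu_s)\le d+K\varepsilon^2 .
$$
This is (18).

*Step 4: conclusion.* Lemma 4 proves (b) for the first layer of the minimal solution, with $c_\varepsilon=c+v$.

For any other solution, apply the comparison of Step 3 at $t=0$. For any other layer, use (15) with $s=0$. This shows that the law of $\Delta_j(T)$ is within $KR(T)$ of $\mu_T$, which gives (11). It also gives (10) for $T\ge T_0$, where $R(T)\le K\sqrt{\varepsilon T}\,\varepsilon^{1/8}|\log\varepsilon|$. For $T\le T_0$, (10) follows from Step 2. ∎

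### C. Calculating the diffusion of locked fronts

We now take exponential kernels. A single layer with speed $c$ and noise covariance $C\not\equiv0$ has $B_1=\theta/(1+c)$. Its diffusion coefficient is
$$
D_1(c)=\frac{(1+c)^2}{\theta^2}\,S(c),\qquad S(c)=\int_0^\infty e^{-r}C(cr)\,dr, \tag{20}
$$
and $S(c)>0$ by Bochner's theorem. Call a network *balanced* if all row sums and all column sums of $(\bar w_{jk})$ are equal.

**Theorem 2.** *Fix $N\ge2$, $\theta>0$, $c>0$ and independent noise, $C_{jk}=\delta_{jk}C$. As $(\bar w_{jk})$ ranges over the strongly connected networks with a locked front of speed $c$, the coefficient $D$ takes exactly the values*
$$
\frac{D_1(c)}{N}\le D<\infty .
$$
*The minimum is attained if and only if the network is balanced. The lower bound also holds for all kernels allowed in Sec. II that satisfy $w_{jk}\le G_{jk}$.*

*Proof.* Let $\Gamma_j(s)=\sum_kG_{jk}(a_j-a_k+cs)$, so that $\int_0^\infty e^{-s}\Gamma_j\,ds=\theta$ by (5). Integrating by parts and using $w_{jk}\le G_{jk}$,
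$$
cB_j=-\int_0^\infty se^{-s}\Gamma_j'\,ds=\theta-\int_0^\infty se^{-s}\Gamma_j\,ds\le\theta-B_j .
$$
Thus $B_j\le\theta/(1+c)$, and (7) gives $\sum_jb_j\ge(1+c)/\theta$. By the Cauchy–Schwarz inequality,
$$
D=S(c)\sum_jb_j^2\ge\frac{S(c)}N\Big(\sum_jb_j\Big)^2\ge\frac{D_1(c)}N .
$$

For the exponential kernel, $w(x)\le G(x)$, with equality exactly when $x\ge0$. So the last inequality is an equality exactly when $a_j\ge a_k$ whenever $\bar w_{jk}>0$. By strong connectivity, this means that all $a_j$ coincide. By (5) and uniqueness of the front, that is equivalent to equal row sums. In this case $A_{jk}$ is proportional to $\bar w_{jk}$. The first inequality is then an equality exactly when $p$ is uniform, that is, when the column sums equal the row sums.

It remains to realize the larger values. For any offsets $a$ and any irreducible stochastic matrix $Q$, the weights
$$
\bar w_{jk}=\theta\,Q_{jk}/g(a_j-a_k) \tag{21}
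$$
satisfy (5). Take $Q_{jk}=1/(N-1)$ for $j\ne k$, and $a=(-y,0,\dots,0)$ with $y\ge0$. Put $\varrho(y)=-g'(-y)/g(-y)$. Then
$$
A_{1k}=\theta\varrho\,Q_{1k},\qquad A_{jk}=\theta Q_{jk}\ \ (j\ge2),\qquad p=(1,\varrho,\dots,\varrho).
$$
At $y=0$ the network is balanced. As $y\to\infty$, both $\varrho$ and $B_1$ tend to zero while the other $B_j$ stay bounded. Hence $b_1\to\infty$, and continuity in $y$ completes the proof. ∎

**Strong coupling can increase the variance.** Take the two-layer model of [5], with $\bar w_{jj}=1$, $\bar w_{12}=\bar w_{21}=\bar w$, $C_{jj}=C$ and $C_{12}=\chi C$. At every coupling strength, (8) gives
$$
D=\frac{1+\chi}2\,D_1(c),\qquad c=\frac{1+\bar w}{2\theta}-1 . \tag{22}
$$
As $\bar w\to0$, $\varepsilon D$ tends to the coefficient found in [5]. For independent noise ($\chi=0$), the three covariances considered there behave differently. The last column compares $D$ with its uncoupled value.

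| $C(x)$ | $\theta^2D_1(c)$ | $D/D_1(c_0)$ |
|---|---|---|
| $1$ | $(1+c)^2$ | $(1+\bar w)^2/2$ |
| $(1+\lvert x\rvert)e^{-\lvert x\rvert}$ | $1+2c$ | $(1+\bar w-\theta)/[2(1-\theta)]$ |
| $\cos(x/\sigma)$ | $(1+c)^2\sigma^2/(\sigma^2+c^2)$ | $(1+\bar w)^2(\sigma^2+c_0^2)/[2(\sigma^2+c^2)]$ |

In the first case, coupling increases the variance exactly when $\bar w>\sqrt2-1$. In the second, it does so exactly when $\bar w>1-\theta$. Coupling accelerates the front, and for these covariances the added sensitivity of a faster front eventually outweighs the averaging.

With $\bar w_{jj}=1$, any coupling gives $c>c_0$. For these two covariances, Theorem 2 therefore shows that $1/N$ is the infimum of the variance ratio over all $N$-layer networks, and that it is never attained.

In the third case, strong coupling can beat the factor $1/2$. For the values $\theta=0.4$ and $\sigma=1$ used in [5], the ratio tends to $17/50$ as $\bar w\to\infty$.

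**Shared noise can be canceled.** It was noted in [6] that the covariance between two fronts depends on their offset. Suppose that all layers receive the same noise, with $C_{jk}(x)=\cos(x/\sigma)$. Then (8) becomes
$$
D=\frac{\sigma^2}{\sigma^2+c^2}\,\Big|\sum_jb_je^{ia_j/\sigma}\Big|^2 .
$$
In (21), take $N=2$, $a=(-\pi\sigma,0)$ and $Q_{21}=\varrho(\pi\sigma)\,Q_{12}$. Then $A_{12}=A_{21}$, so $b_1=b_2$ and $D=0$. The two fronts sample the noise half a wavelength apart, and by Theorem 1 the variance is $o(\varepsilon t)$. Taking $Q_{12}$ small achieves this with arbitrarily weak coupling between nearly identical layers.

## IV. Multilayer ring network

### A. Synchronous pulse propagation

On the ring $[-\pi,\pi]$ we use the kernels of [5]: $w_{jj}=\cos(x-\phi)$ with $|\phi|<\pi/2$, and $w_{jk}=\bar w_{jk}\cos x$ for $j\ne k$. We assume that the weights $\bar w_{jk}\ge0$ are strongly connected, that $\sum_{k\ne j}\bar w_{jk}=\bar w$ for every $j$, and that
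$$
q:=\cos\phi+\bar w>\theta .
$$
The noise has $C_{jk}(x)=\chi_{jk}\cos x$. Thus $W_j=\operatorname{Re}(\mathcal B_je^{-ix})$, where $\operatorname{Re}\mathcal B$ and $\operatorname{Im}\mathcal B$ are independent Brownian motions with covariance matrix $\chi$.

As usual for cosine kernels [21], fields of the form $u_j=\operatorname{Re}(z_je^{-ix})$ keep that form, and all other Fourier modes decay like $e^{-t}$. For $|z_k|>\theta$, equation (1) is exactly
$$
dz_j=\Big[-z_j+e^{i\phi}\Phi(z_j)+\sum_{k\ne j}\bar w_{jk}\Phi(z_k)\Big]dt+\sqrt\varepsilon\,d\mathcal B_j,\qquad \Phi(z)=2\sqrt{1-\frac{\theta^2}{|z|^2}}\;\frac z{|z|}. \tag{23}
$$
Without noise it has the synchronous solution $z_j=re^{ict}$, where
$$
c=\frac{\sin\phi}q,\qquad r^2=2q^2\Big(1+\sqrt{1-\theta^2/q^2}\Big).
$$

Let $P$ be the stochastic matrix with $P_{jj}=\cos\phi/q$ and $P_{jk}=\bar w_{jk}/q$, and let $p$ be its stationary probability vector. Writing $z_j=r\exp[y_j+i(ct+\psi_j)]$ and linearizing gives
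$$
\dot y=(\rho P-I)y,\qquad \dot\psi=(P-I)\psi-c(1-\rho)y,\qquad \rho=\frac{\theta^2}{r^2-\theta^2}<1 . \tag{24}
$$
This system is block triangular. It has a simple zero eigenvalue, due to translation, and all other eigenvalues have negative real part. So the pulse is linearly stable at every coupling strength. The quantity $\Psi=p\cdot(\psi-cy)$ is conserved by (24).

### B. Noise-induced motion of synchronous pulses

**Theorem 3.** *Start from the synchronous pulse. For some $\gamma>0$ and all small $\varepsilon$, there are processes $X_j$ that, with probability at least $1-e^{-\gamma/\varepsilon}$, equal the unwrapped positions of the pulse maxima for all $t\le T_*$. They satisfy (10) and (11), with $a_j=0$, $c_\varepsilon=c+O(\varepsilon^{3/4}|\log\varepsilon|)$ and*
$$
D=\frac{q^2+\sin^2\phi}{2q^4\big(1+\sqrt{1-\theta^2/q^2}\big)}\;p^T\chi\,p . \tag{25}
$$

*Proof.* Let $v=(y,\psi-\Psi\mathbf 1)$ and $d\tilde{\mathcal B}=e^{-i(ct+\Psi)}d\mathcal B$. By Lévy's characterization, $\tilde{\mathcal B}$ has the same law as $\mathcal B$. Since $(d\mathcal B_j)^2=0$, there is no Itô correction in $\log z_j$. Near $v=0$, (23) therefore becomes
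$$
dv=[\mathsf Av+n(v)]\,dt+\sqrt\varepsilon\,\Sigma(v)\,d\tilde{\mathcal B},\qquad d\Psi=n_0(v)\,dt+\sqrt\varepsilon\,\Sigma_0(v)\,d\tilde{\mathcal B}.
$$
The coefficients are smooth, and $n,n_0=O(|v|^2)$. By (24), the spectrum of $\mathsf A$ lies in the open left half-plane. Also
$$
\Sigma_0(0)\tilde{\mathcal B}=r^{-1}p\cdot(\operatorname{Im}\tilde{\mathcal B}-c\operatorname{Re}\tilde{\mathcal B})
$$
has variance $t\,(1+c^2)\,p^T\chi p/r^2=Dt$.

Cut off $n,n_0,\Sigma,\Sigma_0$ outside a small fixed ball, so that all four are bounded and Lipschitz and $n$ has a small Lipschitz constant. Define $X_j=ct+\psi_j$ using this modified system.

Let $\mathcal Q$ be a positive quadratic Lyapunov function for $\mathsf A$, and let $\mathcal L$ be the generator of $v$. For some $\lambda>0$,
$$
\mathcal L\mathcal Q\le-\lambda\mathcal Q+K\varepsilon,\qquad |\Sigma^T\nabla\mathcal Q|^2\le K\mathcal Q .
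$$
Itô's formula has three consequences.

* Applied to $\mathcal Q^2$, it gives $\langle|v(t)|^4\rangle\le K\varepsilon^2$.
* For small $\alpha>0$, it gives $\mathcal Le^{\alpha\mathcal Q/\varepsilon}\le K$. So $v$ leaves the ball before $T_*$ with probability at most $KT_*e^{-1/(K\varepsilon)}\le e^{-\gamma/\varepsilon}$, if $\gamma$ is small. Until that exit the cutoff has no effect.
* Applied to $\mathcal Q(v-v')$ for two solutions with the same $\tilde{\mathcal B}$, it shows that $\|v-v'\|_{L^2}$ decays exponentially, at a rate independent of $\varepsilon$.

The first consequence gives $\|\Psi(t)-\sqrt\varepsilon\,\Sigma_0(0)\tilde{\mathcal B}(t)\|_{L^2}\le K\varepsilon(1+t)$. So the law $\mu_t$ of $\Psi(t)$ satisfies (19).

Next, start a copy $(v',\Psi')$ from zero at time $t$. After a further time $s$, $\Psi'$ has law $\mu_s$ and is independent of $\Psi(t)$. By the third consequence, it differs from $\Psi(t+s)-\Psi(t)$ by at most $K\|v(t)\|_{L^2}\le K\sqrt\varepsilon$ in $L^2$. This proves (18).

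Lemma 4 now applies to $\Psi$. Since $\|\psi_j-\Psi\|_{L^2}\le K\sqrt\varepsilon$, its conclusions transfer to $X_j$. ∎

### C. Calculating the diffusion of synchronous pulses

At $\bar w=0$, the prefactor in (25) is the single-layer coefficient of [5]. For independent noise of unit strength, $p^T\chi p=\sum_jp_j^2\ge1/N$, with equality exactly for balanced networks.

Scaling all interlaminar weights by a common factor leaves $p$ unchanged. The prefactor, however, decreases strictly with $\bar w$ and behaves like $1/(4\bar w^2)$ for large $\bar w$. Pulses are therefore regularized at every coupling strength, with no positive lower limit on $D$. This remains true for completely shared noise, where $p^T\chi p=1$, because coupling increases the amplitude of the pulse.

## V. Discussion

Coupling affects a noisy wave in three ways. It averages the noise over layers, it changes the sensitivity of the wave, and it can shift the layers so that they sample the noise at different places. The weak-coupling theory of [5] captures the first effect, while (8) contains all three. For fronts with exponential kernels, independent noise and a given speed, averaging gains at most a factor $N$, and only balanced networks achieve it. The other two effects explain why coupling can also increase the variance, or remove its leading term.

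Our results have limits. The network is fixed as $\varepsilon\to0$. The constants are not uniform in $N$ or in the joint scaling $\bar w\sim\sqrt\varepsilon$ of [5], although (22) and (25) recover its symmetric diffusion coefficients as $\bar w\to0$. We have not optimized the rate $\varepsilon^{1/8}$ or classified all networks that lock. Sigmoidal firing rates would require replacements for Lemmas 1–3. Lemma 4 is independent of the model, and it applies to any wave whose displacement is almost additive in law and nearly Gaussian at short times.
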